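# A first-moment proof of the limit theorems for the maximum of a catalytic branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona and Hu proved a strong law and a limit law for the rightmost particle of a random walk on $\mathbb Z$ that branches only at the origin. We give a short proof of both. We compute the mean number of particles beyond the front, and show by a telescoping sum that their ancestral lines separate in bounded time. The limit law, the non-degeneracy of the martingale limit and the strong law follow from these two estimates. The proof needs neither finite offspring variance nor aperiodicity.

## 1. Introduction

### The model

Let $S$ be an irreducible random walk on $\mathbb Z$. Start with one particle at $0$. At each time step, a particle away from $0$ makes one step of $S$; we regard it as having one child. A particle at $0$ is replaced by a random number of children, distributed as $N$, each of which makes one step of $S$. All choices are independent. A subscript $y$ on $\mathbb P$ or $\mathbb E$ means a start from $y$.

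Write $|u|=n$ if particle $u$ is alive at time $n$, and $X_u$ for its position. Let $(\mathcal F_n)$ be the natural filtration, and put
$$M_n=\max_{|u|=n}X_u,\qquad Z_n=\#\{|u|=n:X_u=0\},\qquad \mathcal S=\{Z_n\ge1\text{ infinitely often}\},$$
with $\max\emptyset=-\infty$.

Let $m=\mathbb EN<\infty$, $\tau=\inf\{n\ge1:S_n=0\}$ and $\psi(\theta)=\log\mathbb Ee^{\theta S_1}$. Throughout, we make the two assumptions of Carmona and Hu [CH].

- We have $m\,\mathbb P(\tau<\infty)>1$. Hence there is a unique $r>0$ with $m\,\mathbb Ee^{-r\tau}=1$.
- There is $t>0$ with $\psi(t)=r$, and $\psi$ is finite in a neighbourhood of $t$. (This is $t_0$ in [CH].)

Let $d$ be the period of $S$. The cyclic classes of $S$ are the cosets of a subgroup of index $d$, which must be $d\mathbb Z$. So all steps lie in $b+d\mathbb Z$ for some $b$ coprime to $d$, and at time $n$ all particles lie in
$$D_n=nb+d\mathbb Z .$$
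In the aperiodic case $D_n=\mathbb Z$, and all congruences below can be ignored. Set
$$\alpha=\frac rt,\qquad v=\psi'(t),\qquad \kappa=m\,\mathbb E[\tau e^{-r\tau};\tau<\infty],\qquad c=\frac{d\,(m-1)}{\kappa\,v\,(1-e^{-td})}.$$
Since $\psi$ is strictly convex and $\psi(0)=0$, we have $v>\alpha>0$.

Finally, let $T=\inf\{n\ge0:S_n=0\}$ and, as in [CH], define
$$\phi(y)=\mathbb E_ye^{-rT}\le1,\qquad \Lambda_n=e^{-rn}\sum_{|u|=n}\phi(X_u).$$
Conditioning on the first step gives $\mathbb E_y\phi(S_1)=e^r\phi(y)$ for $y\neq0$, and $m\,\mathbb E\phi(S_1)=e^rm\,\mathbb Ee^{-r\tau}=e^r\phi(0)$. Thus $(\Lambda_n)$ is a nonnegative martingale of mean $1$. Let $\Lambda$ be its almost sure limit.

### The theorems

**Theorem 1.** *Almost surely on $\mathcal S$, $M_n/n\to\alpha$.*

**Theorem 2.** *Suppose that $\mathbb E[N\log(1+N)]<\infty$. Then $\mathbb E\Lambda=1$, and $\{\Lambda>0\}=\mathcal S$ almost surely. If $x_n\in D_n$ and $x_n-\alpha n$ is bounded, then*
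$$\mathbb P(M_n<x_n)-\mathbb Ee^{-\lambda_n\Lambda}\longrightarrow0,\qquad\text{where }\lambda_n=c\,e^{rn-tx_n}.\tag{1}$$

Theorem 1 is [CH, Theorem 1.1]. Theorem 2 contains [CH, Theorem 1.2], which assumes $\mathbb EN^2<\infty$ and $d=1$.

To recover the form stated there, let $d=1$, $y\in\mathbb R$ and $x_n=\lfloor\alpha n+y\rfloor+1$. Writing $\{\cdot\}$ for the fractional part, we have
$$\lambda_n=c_*e^{-ty}e^{t\{\alpha n+y\}},\qquad c_*=ce^{-t}=\frac{m-1}{\kappa\,v\,(e^t-1)}.$$
The function $\Phi(\lambda)=\mathbb Ee^{-\lambda\Lambda}$ is continuous and strictly decreasing, and $\lambda_n$ stays in a compact subset of $(0,\infty)$. So the error in (1) can be moved inside $\Phi$:
$$\mathbb P(M_n-\alpha n>y)=\mathbb E\Big[1-\exp\Big(-c_*e^{-ty}\big(e^{t\{\alpha n+y\}}+o(1)\big)\Lambda\Big)\Big],$$
with a deterministic $o(1)$. If $y\in\mathbb Z$ and $\{\alpha n_j\}\to s\in[0,1)$, taking differences gives
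$$\mathbb P\big(M_{n_j}-\lfloor\alpha n_j\rfloor=y\big)\to\Phi\big(c_*e^{-t(y-s)}\big)-\Phi\big(c_*e^{-t(y-1-s)}\big).$$

### Earlier proofs

Carmona and Hu use a two-spine formula to bound $\Lambda_n$ in $L^2$. They obtain the strong law from an almost sure growth estimate for $Z_n$, Mogulskii's large deviation theorem and an optimisation. For the limit law they find the sharp tail of $M_n$ using ladder heights and a truncated second-moment argument. They then make this estimate uniform in the starting point.

Bulinskaya extended the strong law [B1] and the limit law [B2] to continuous-time walks on multidimensional lattices with finitely many catalysts. The paper [B1] rests on her earlier strong limit theorems for particle numbers. The $L\log L$ condition already appears in her work on the continuous-time model; see for example [B3].

For branching Brownian motion with localised branching, the analogous limit law goes back to Lalley and Sellke [LS]. The most direct earlier proof I know of a result of this kind is that of Bocharov and Harris [BH], for binary branching Brownian motion with a point catalyst. It uses a many-to-two formula, the Paley–Zygmund inequality and a tail estimate from varying starting points. It takes the strong law and the positivity of the martingale limit from a previous paper.

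### What is new

The contribution is the proof, which is simpler in three ways.

1. A telescoping sum (Lemma 2) replaces the spine constructions, the second-moment computations and the uniform tail estimates. It also gives $\mathbb E\Lambda=1$, so the martingale needs no separate analysis.
2. The mean is expressed through the unconstrained walk (Lemma 1), so no killed walk or ladder variable appears.
3. The strong law is deduced from the limit law, without large deviation theory.

The argument also yields the $L\log L$ version suggested in [CH, Remark 1] and the general periodic case left untreated there. We do not consider several catalysts.

The martingale, the renewal equation, the exponential tilt and the truncation of $N$ are as in [CH]. Conditioning on an early generation, as in Section 4, is the usual last step in such proofs [CH, BH]. The tree counted in Lemma 2 is the classical reduced tree of a branching process [FS].

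### Results used

No result of the papers above is used. We need two classical renewal theorems.

**(R1)** [F1, Chapter XIII]. Let $(\nu_j)_{j\ge1}$ be a probability distribution with mean $\kappa$ whose support has greatest common divisor $d$. If $z_0=1$ and $z_n=\sum_{j=1}^n\nu_jz_{n-j}$ for $n\ge1$, then $z_n\le1$ and $z_{nd}\to d/\kappa$.

**(R2)** [Sp, §24], [F2, §XI.9]. For an irreducible random walk on $\mathbb Z$ started at $0$, with finite mean step $v>0$, let $G(x)$ be the expected number of visits to $x$. Then $G(x)\le G(0)<\infty$, and $G(x)\to1/v$ as $x\to+\infty$.

We also use basic martingale theory, and the fact that a supercritical Galton–Watson process with bounded offspring grows exponentially with positive probability.

## 2. The mean

Let $\mu_n(y,x)$ be the expected number of particles in $[x,\infty)$ at time $n$, starting from one particle at $y$.

**Lemma 1.** *Fix $y\in\mathbb Z$.*

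*(a) $\mathbb EZ_n\le e^{rn}$, and $e^{-rn}\mathbb EZ_n\to d/\kappa$ along multiples of $d$.*

*(b) There is $C_y<\infty$ such that $\mu_n(y,x)\le C_y\,e^{rn-tx}$ for all $n\ge0$ and $x\in\mathbb Z$.*

*(c) If $x_n\in y+D_n$ and $x_n/n\to\alpha$, then $e^{tx_n-rn}\mu_n(y,x_n)\to c\,\phi(y)$.*

*Proof.* (a) Put $z_n(y)=e^{-rn}\mathbb E_yZ_n$. Following each child of the initial particle until its first visit to $0$ gives
$$z_n(0)=\sum_{j=1}^n me^{-rj}\,\mathbb P(\tau=j)\,z_{n-j}(0),\qquad n\ge1.$$
So (R1) proves (a).

For a general starting point, $z_n(y)=\mathbb E_y[e^{-rT}z_{n-T}(0);T\le n]$. If $y+nb\in d\mathbb Z$, then $d$ divides $n-T$ whenever $T<\infty$. By bounded convergence,
$$z_n(y)\le1,\qquad z_n(y)\to U:=\frac{d\,\phi(y)}\kappa\quad\text{as }n\to\infty\text{ with }y+nb\in d\mathbb Z.\tag2$$

(b) Let $a_n(x)$ be the expected number of particles at $x$ at time $n$, starting from $y$. With $p(x)=\mathbb P(S_1=x)$,
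$$a_{n+1}=a_n*p+(m-1)\,a_n(0)\,p .$$
Iterating gives Duhamel's formula
$$a_n(x)=\mathbb P(S_n=x-y)+(m-1)\sum_{j=1}^na_{n-j}(0)\,\mathbb P(S_j=x).$$
Let $\mathbb Q$ be the law of the walk with step distribution $e^{tx-r}p(x)$. This walk is irreducible, has drift $v$, and satisfies $\mathbb Q(S_j=x)=e^{tx-rj}\,\mathbb P(S_j=x)$. Therefore
$$e^{tx-rn}a_n(x)=e^{ty}\,\mathbb Q(S_n=x-y)+(m-1)\sum_{j=1}^nz_{n-j}(y)\,\mathbb Q(S_j=x).\tag3$$
With $G(x)=\sum_{j\ge0}\mathbb Q(S_j=x)$, the right side is at most $e^{ty}+(m-1)G(0)$. Summing the resulting bound on $a_n$ over $[x,\infty)$ proves (b).

(c) Take $x=x_n$ in (3). Under $\mathbb Q$ we have $S_j/j\to v>\alpha$ almost surely. Hence the first term of (3) tends to $0$. For the same reason, for each fixed $\ell$,
$$\sum_{j>n-\ell}\mathbb Q(S_j=x_n)\le G(0)\;\mathbb Q(S_j=x_n\text{ for some }j>n-\ell)\longrightarrow0 .$$
If $\mathbb Q(S_j=x_n)>0$, then $x_n\in D_j$, so $y+(n-j)b\in d\mathbb Z$. Consequently
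$$\limsup_{n\to\infty}\Big|\sum_{j=1}^nz_{n-j}(y)\,\mathbb Q(S_j=x_n)-U\,G(x_n)\Big|\le G(0)\sup_{i\ge\ell,\ y+ib\in d\mathbb Z}|z_i(y)-U|.$$
By (2), the right side tends to $0$ as $\ell\to\infty$. Together with (R2), this gives
$$e^{tx_n-rn}a_n(x_n)\to(m-1)U/v .$$
The same holds with $x_n+id$ in place of $x_n$, for each $i\ge0$. Since $\mu_n(y,x_n)=\sum_{i\ge0}a_n(x_n+id)$ and (3) is bounded, dominated convergence gives
$$e^{tx_n-rn}\mu_n(y,x_n)\to\frac{(m-1)U}{v}\sum_{i\ge0}e^{-tid}=c\,\phi(y).\qquad\square$$

## 3. Lines leading to the front separate early

Fix $n$ and $x\in\mathbb Z$. Call a particle alive at time $k\le n$ *successful* if it has a descendant (possibly itself) in $[x,\infty)$ at time $n$. Let $Y_k$ be the number of successful particles at time $k$. Then
$$\mathbf 1_{\{M_n\ge x\}}=Y_0\le Y_1\le\dots\le Y_n,\qquad\mathbb EY_n=\mu_n(0,x).$$
For $\gamma>0$ define
$$\varepsilon_k(\gamma)=\sum_{j\ge k}\mathbb E\big[N\min(1,\gamma Ne^{-rj})\big].$$
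This is nondecreasing in $\gamma$. Since $\sum_{j\ge0}\min(1,ae^{-rj})=O(1+\log^+a)$, it is finite when $\mathbb E[N\log(1+N)]<\infty$. In that case dominated convergence gives
$$\lim_{k\to\infty}\varepsilon_k(\gamma)=0\qquad\text{and}\qquad\lim_{\gamma\to0}\varepsilon_0(\gamma)=0.\tag4$$

**Lemma 2.** *With $\gamma=C_0e^{rn-tx}$, we have $\mathbb E[Y_n-Y_k]\le\gamma\,\varepsilon_k(\gamma)$ for $0\le k\le n$.*

*Proof.* A particle at time $j<n$ with $J$ successful children contributes $(J-1)^+$ to $Y_{j+1}-Y_j$. This is zero unless the particle is at the origin.

For a particle at the origin, given its number $N$ of children, $J$ is binomial with parameters $N$ and $s$, where $s$ is the probability that a given child is successful. By Lemma 1(b),
$$s\le ms=\mathbb EJ\le\mu_{n-j}(0,x)\le\gamma e^{-rj}.$$
Since $(J-1)^+$ is bounded both by $J$ and by $J(J-1)$, conditioning on $N$ gives
$$\mathbb E(J-1)^+\le\mathbb E\min(Ns,N^2s^2)\le\gamma e^{-rj}\,\mathbb E\big[N\min(1,\gamma Ne^{-rj})\big].$$
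By the branching property, $\mathbb E[Y_{j+1}-Y_j]=\mathbb EZ_j\cdot\mathbb E(J-1)^+$. Use $\mathbb EZ_j\le e^{rj}$ and sum over $k\le j<n$. $\square$

## 4. Proof of Theorem 2

Take $x=x_n$ in Section 3, and put $\gamma_n=C_0e^{rn-tx_n}=(C_0/c)\lambda_n$. Since $x_n-\alpha n$ is bounded, $\lambda_n$ and $\gamma_n$ are bounded away from $0$ and $\infty$. Let $\bar\lambda$ and $\bar\gamma$ be their suprema.

**The limit law.** Fix $k$ and let $n\ge k$. For $|u|=k$, put
$$\pi_u=\mathbb P(u\text{ is successful}\mid\mathcal F_k),\qquad\mu_u=\mu_{n-k}(X_u,x_n),\qquad w_u=\lambda_ne^{-rk}\phi(X_u).$$
Sums and products below run over the finitely many particles alive at time $k$. We have
$$\mathbb P(M_n<x_n\mid\mathcal F_k)=\prod(1-\pi_u),\qquad e^{-\lambda_n\Lambda_k}=\prod e^{-w_u}.$$
All factors lie in $[0,1]$, so the two products differ by at most $\min\big(1,\sum|1-\pi_u-e^{-w_u}|\big)$. Since $\pi_u\le\mu_u$, and $|1-w-e^{-w}|\le w^2$ for $w\ge0$, they differ by at most
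$$\sum(\mu_u-\pi_u)+\min\Big(1,\sum|\mu_u-w_u|\Big)+\sum w_u^2 .$$
We bound the means of these three terms.

- The first has mean $\mathbb E[Y_n-Y_k]\le\bar\gamma\,\varepsilon_k(\bar\gamma)$, by Lemma 2.
- The second tends to $0$ almost surely as $n\to\infty$, by Lemma 1(c), which applies because $X_u+D_{n-k}=D_n$. It is bounded, so its mean tends to $0$.
- The third is at most $\bar\lambda^2e^{-rk}\Lambda_k$, because $\phi\le1$. Its mean is at most $\bar\lambda^2e^{-rk}$.

Hence
$$\limsup_{n\to\infty}\big|\mathbb P(M_n<x_n)-\mathbb Ee^{-\lambda_n\Lambda}\big|\le\bar\gamma\,\varepsilon_k(\bar\gamma)+\bar\lambda^2e^{-rk}+\mathbb E\min\big(1,\bar\lambda|\Lambda_k-\Lambda|\big).$$
The right side tends to $0$ as $k\to\infty$, by (4) and bounded convergence. This proves (1).

**The mean of $\Lambda$.** Use in turn (1), Lemma 2 with $k=0$, and Lemma 1(c) with $y=0$:
$$\lambda_n\mathbb E\Lambda\ \ge\ 1-\mathbb Ee^{-\lambda_n\Lambda}\ =\ \mathbb EY_0+o(1)\ \ge\ \lambda_n-\gamma_n\varepsilon_0(\bar\gamma)+o(1).$$
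Dividing by $\lambda_n$ and letting $n\to\infty$ gives $\mathbb E\Lambda\ge1-(C_0/c)\,\varepsilon_0(\bar\gamma)$. Adding a large multiple of $d$ to every $x_n$ makes $\bar\gamma$ as small as we please. So $\mathbb E\Lambda\ge1$ by (4). Fatou's lemma gives $\mathbb E\Lambda\le1$.

**Positivity of $\Lambda$.** We use a standard zero–one argument. Call an event $A$ *ascending* if it holds for the whole process whenever it holds for the process of descendants of some particle at the origin, with time counted from that particle. For such an event, the branching property gives
$$\mathbb P(A\mid\mathcal F_k)\ge\mathbb P(A)\,\mathbf 1_{\{Z_k\ge1\}}.$$
By Lévy's zero–one law, the left side tends to $\mathbf 1_A$ almost surely. Therefore
$$A\text{ ascending and }\mathbb P(A)>0\quad\Longrightarrow\quad A\text{ holds almost surely on }\mathcal S.\tag5$$

The event $\{\Lambda>0\}$ is ascending, and it has positive probability since $\mathbb E\Lambda=1$. So it holds almost surely on $\mathcal S$. Off $\mathcal S$ the number of particles is eventually constant, so $\Lambda_n=O(e^{-rn})$ and $\Lambda=0$. $\square$

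## 5. Proof of Theorem 1

**Upper bound.** For $\beta>\alpha$, Lemma 1(b) gives $\mathbb P(M_n\ge\beta n)\le C_0e^{-t(\beta-\alpha)n}$. By the Borel–Cantelli lemma, $\limsup M_n/n\le\alpha$ almost surely.

**Lower bound.** The event $A_\beta=\{\liminf M_n/n\ge\beta\}$ is ascending. By (5), it suffices to show that $\mathbb P(A_\beta)>0$ for every $\beta<\alpha$.

Suppose first that $N$ is bounded. Apply Theorem 2 with $x_n$ the least element of $D_n\cap[\alpha n,\infty)$. It gives $\delta>0$ such that $\mathbb P(M_n\ge\alpha n)\ge\delta$ for all large $n$.

By Lemma 1(a), we can choose $L$ with $\mathbb EZ_L>1$. The particles at time $kL$ whose ancestral lines are at the origin at times $0,L,\dots,kL$ form generation $k$ of a supercritical Galton–Watson process with bounded offspring. Hence the event
$$B=\{Z_{kL}\ge k\text{ for all large }k\}$$
has positive probability. With $k=\lfloor\sqrt n\rfloor$ and $n$ large, the branching property at time $kL$ gives
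$$\mathbb P\big(Z_{kL}\ge k,\ M_n<\alpha(n-kL)\big)\le(1-\delta)^k .$$
This is summable in $n$, and $kL=o(n)$. By Borel–Cantelli, $A_\alpha$ holds almost surely on $B$. So $\mathbb P(A_\alpha)>0$.

For general $N$, keep only the first $K$ children at each branching. This gives a subprocess with offspring mean $m_K=\mathbb E\min(N,K)\to m$. For large $K$ it satisfies our first assumption, with a parameter $r_K\to r$. Since $\psi'(t)>0$, it also satisfies the second, with a parameter $t_K\to t$. Given $\beta<\alpha$, choose $K$ with $r_K/t_K>\beta$. The bounded case, applied to the subprocess, gives $\mathbb P(A_\beta)>0$. $\square$

## 6. Remarks on the constant

**Simple random walk.** Here $d=2$ and $\phi(y)=e^{-t|y|}$, and one finds
$$e^{2t}=2m-1,\qquad e^{r}=me^{-t},\qquad v=\frac{m-1}m,\qquad\kappa=\frac{2m-1}{m-1}.$$
So (1) holds with $c=m$, for $x_n$ of the same parity as $n$.

**Comparison with [CH].** Theorem 1.2 of [CH] asserts only that some $c_*>0$ exists. Our value differs from the expression in Section 6 of the arXiv version of that paper. One source of the difference is that Proposition 4.3 there evaluates $\lim e^{-rnd}\,\mathbb EZ_{nd}$ as $d/m$, whereas (R1) gives $d/\kappa$.

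## References

[BH] S. Bocharov and S. C. Harris, Limiting distribution of the rightmost particle in catalytic branching Brownian motion, *Electron. Commun. Probab.* 21 (2016). arXiv:1603.01600.

[B1] E. Vl. Bulinskaya, Spread of a catalytic branching random walk on a multidimensional lattice, *Stochastic Process. Appl.* 128 (2018). arXiv:1606.01285.

[B2] E. Vl. Bulinskaya, Fluctuations of the propagation front of a catalytic branching walk, *Teor. Veroyatnost. i Primenen.* 64 (2019), 642–670. arXiv:1908.05100.

[B3] E. Vl. Bulinskaya, Maximum of catalytic branching random walk with regularly varying tails. arXiv:1808.01465.

[CH] Ph. Carmona and Y. Hu, The spread of a catalytic branching random walk, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 327–351. arXiv:1202.0637. Numbering refers to the arXiv version.

[F1] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

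[F2] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FS] K. Fleischmann and R. Siegmund-Schultze, The structure of reduced critical Galton–Watson processes, *Math. Nachr.* 79 (1977), 233–241.

[LS] S. Lalley and T. Sellke, Traveling waves in inhomogeneous branching Brownian motions. I, *Ann. Probab.* 16 (1988), 1051–1062.

[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
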